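\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\h}{\mathcal{H}_k}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sumh}{\sideset{}{^h}\sum}

\begin{document}

\baselineskip=17pt

\title{The frequency of large sums of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the partial sums $S_f(x)$ of the normalized Hecke eigenvalues of a level one cusp form $f$ of weight $k$. Lamzouri deduced from the Riemann hypothesis for $L(s,f)$ that $S_f(x)=o(x\log x)$ when $\log x/\log\log k\to\infty$, and showed that this range is optimal. We first prove the same estimate unconditionally, in the same range, for all but $K^{\ep}$ of the forms of weight at most $K$. For fixed $\eta>0$, only $O(\log\log K)$ of these forms have $|S_f(x)|\geq \eta x\log x$ for some $x\geq k^{\ep}$. We then determine how often $S_f(x)$ is large. Let $\Psi(x,y;\tau)$ be the sum of the divisor function over the $y$-friable integers up to $x$. For $(\log\log k)^2\leq y=o(\log k)$ and $(\log x)^{2+\ep}\leq y\leq x^{1-\ep}$, the proportion of forms with $S_f(x)>\Psi(x,y;\tau)$ is $\exp(-(C+o(1))y/\log y)$, where $C$ is an explicit function of $\log\log x/\log y$. Finally, we bound the number of such forms when $y$ is larger than $\log k$.
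\end{abstract}

\maketitle

\section{Introduction}

For an even integer $k\geq 12$, write $\h$ for the set of normalized cuspidal Hecke eigenforms of weight $k$ and level one, so that $|\h|=k/12+O(1)$. By a \emph{form} we always mean an element of some $\h$. We write the $n$-th Fourier coefficient of $f\in\h$ as $\lambda_f(n)n^{(k-1)/2}$. The numbers $\lambda_f(n)$ are real, and
\begin{equation}\label{Hecke}
\lambda_f(m)\lambda_f(n)=\sum_{d|(m,n)}\lambda_f\left(\frac{mn}{d^2}\right).
\end{equation}
By Deligne's theorem $\lambda_f(p)=2\cos\theta_f(p)$ with $\theta_f(p)\in[0,\pi]$, and $|\lambda_f(n)|$ is at most the number $\tau(n)$ of divisors of $n$. Hence
$$S_f(x):=\sum_{n\leq x}\lambda_f(n)$$
is at most $(1+o(1))x\log x$ in absolute value. One would like to know how large $x$ must be, in terms of $k$, to ensure that
\begin{equation}\label{SMALL}
S_f(x)=o(x\log x),
\end{equation}
and how large $S_f(x)$ can be for a given $x$.

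Large values are best measured against sums over friable integers. Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$, and put
$$\Psi(x,y;\tau):=\sum_{\substack{n\leq x\\ P^+(n)\leq y}}\tau(n),\qquad u:=\frac{\log x}{\log y}.$$
For fixed $u$ one has $\Psi(x,y;\tau)\sim\rho_2(u)x\log y$, where $\rho_2=\rho*\rho$ and $\rho$ is Dickman's function (see \cite{BrLi}).

Following the work of Granville and Soundararajan \cite{GrSo} on character sums, Lamzouri \cite[Corollary 1.2]{La} proved that the Riemann hypothesis for $L(s,f)$ (GRH) implies \eqref{SMALL} when $\log x/\log\log k\to\infty$. He also proved \cite[Theorem 1.5]{La} that for fixed $A>1$, at least $k^{1-1/\log\log k}$ forms $f\in\h$ satisfy
\begin{equation}\label{LamOmega}
|S_f(x)|\geq(1+o(1))\Psi\left(x,\frac{\log k}{\log\log k};\tau\right),\qquad x=(\log k)^A.
\end{equation}
Thus his range for \eqref{SMALL} cannot be extended. Frechette, Gerbelli-Gauthier, Hamieh and Tanabe \cite{FGHT} later obtained \eqref{SMALL} for $x\geq k^{\ep}$ under a weaker hypothesis on the zeros of $L(s,f)$. The unconditional results that apply to every form need $x$ to exceed a fixed power of $k$. For recent work on the typical size of $S_f(x)$ see \cite{HLW} and \cite{XuZh}, and for forms with a late first sign change see \cite{La3}.

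In this paper we improve both halves of Lamzouri's result. We first show that GRH can be dropped, in the full range, for all but very few forms. Note that there are $\asymp K^2$ forms of weight at most $K$.

\begin{cor}\label{NoGRH}
Let $0<\ep<1$.

\textup{(a)} There is a set $\cE$ of forms, with at most $K^{\ep}$ members of weight $\leq K$ for every $K$, such that \eqref{SMALL} holds uniformly for $f\in\h\setminus\cE$ as $\log x/\log\log k\to\infty$.

\textup{(b)} Let $\eta>0$. With $O_{\ep,\eta}(\log\log K)$ exceptions, the forms of weight $k\leq K$ satisfy $|S_f(x)|<\eta x\log x$ for all $x\geq k^{\ep}$.
\end{cor}

In particular, the conclusion of \cite[Corollary 1.2]{La} holds unconditionally for \emph{every} $f\in\h$, unless $k$ belongs to a set with at most $K^{\ep}$ elements up to $K$. Both parts come from one uniform estimate.

\begin{thm}\label{Linnik}
For every $\eta>0$ there is a constant $C_{\eta}$ with the following property. Let $K\geq X\geq 3$ and $v=\log K/\log X$. Then at most $(2v)^{C_\eta v}$ forms of weight $\leq K$ satisfy $|S_f(x)|\geq\eta x\log x$ for some $x\geq X$.
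\end{thm}

This is modelled on Linnik's theorem about the least quadratic non-residue, which Duke and Kowalski \cite{DuKo} first carried over to automorphic forms. Log-free zero density estimates, such as those of \cite{BTZ}, are another source of very small exceptional sets. Our proof is direct and makes no use of zeros.

We now turn to large values. We shall work in the range
\begin{equation}\label{Range}
(\log x)^{2+\ep}\leq y\leq x^{1-\ep}.
\end{equation}
The next result raises the friability parameter in \eqref{LamOmega} by a factor of order $\log\log k$, determines the sign, and allows much longer sums.

\begin{cor}\label{Omega}
Let $0<\ep<1/2$. There is $c=c(\ep)>0$ such that, if $k$ is large and $(\log k)^{1+\ep}\leq x\leq\exp((\log k)^{1/2-\ep})$, then at least $k^{1-1/\log\log k}$ forms $f\in\h$ satisfy
$$S_f(x)>\Psi(x,c\log k;\tau).$$
\end{cor}

This is a special case of our main theorem, which gives matching upper and lower bounds for the frequency of large values. To state it, put
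$$J(t):=\log\left(\frac2\pi\int_0^{\pi}e^{2t\cos\theta}\sin^2\theta\,d\theta\right),\qquad
\mathcal I(\alpha):=\int_0^\infty\Big(J(v^{-\alpha})-2v^{-\alpha}\mathbf 1_{v\leq1}\Big)dv$$
for $1/2<\alpha\leq 1$, and define
$$C(\alpha):=2\left(\frac{2\alpha}{2+(1-\alpha)\mathcal I(\alpha)}\right)^{\alpha/(1-\alpha)}\quad(\alpha<1),\qquad C(1):=2e^{-1-\mathcal I(1)/2}.$$
The function $C$ is positive and continuous on $(1/2,1]$.

\begin{thm}\label{Main}
Let $0<\ep<1$. There is $c=c(\ep)>0$ such that the following holds for all large $k$. Suppose that $(\log\log k)^2\leq y\leq c\log k$ and that \eqref{Range} holds. Put $\alpha=1-\log\log x/\log y$. Then
$$\left|\frac{\log y}{y}\log\left(\frac{|\{f\in\h: S_f(x)>\Psi(x,y;\tau)\}|}{|\h|}\right)+C(\alpha)\right|\leq\ep.$$
The same is true with $|S_f(x)|$ in place of $S_f(x)$.
\end{thm}

The exponent $2$ in \eqref{Range} cannot be lowered (see Remark \ref{Two}). Tails of this shape are known for values of $L$-functions and for sums over primes; see Liu, Royer and Wu \cite{LRW}, Lamzouri \cite{La2}, and Granville and Lamzouri \cite{GrLa}. In those problems the random model is a sum of independent variables, which is not the case for $S_f(x)$.

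Our last result shows that large values become much rarer once $y$ passes $\log k$.

\begin{thm}\label{Beyond}
Let $0<\ep<1$.

\textup{(a)} Let $B>1$. All but $O_{B,\ep}(k^{1/B+\ep})$ forms $f\in\h$ satisfy
$$|S_f(x)|\leq\Psi\big(x,(\log k)^B;\tau\big)\quad\text{for all }1\leq x\leq\exp\big(\sqrt{\log k}\big).$$

\textup{(b)} There is $C_0=C_0(\ep)$ with the following property. If $f\in\h$ and GRH holds for $L(s,f)$, then $|S_f(x)|\leq\Psi(x,y;\tau)$ whenever $x\leq k$, $y\geq C_0(\log k)^2$ and \eqref{Range} holds.
\end{thm}

By part (a), Corollary \ref{Omega} becomes false if $c\log k$ is replaced by $(\log k)^{B}$ with any $B>1$. For example, let $x=(\log k)^A$ with $A>1$. Then $\rho_2(A)/A$ is exactly the supremum of the constants $a$ such that $S_f(x)\geq ax\log x$ for $k^{1-o(1)}$ forms in $\h$. Part (b) corresponds to the upper bound in \cite[Theorem 2]{GrSo}, without the power of $\log\log k$ in the friability parameter.

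Two questions remain open. We cannot show that the set $\cE$ in Corollary \ref{NoGRH} may be taken to be empty. Nor do we determine the maximum of $|S_f(x)|$ over all $f\in\h$: even on GRH, there is a gap between $y=c\log k$ and $y=C_0(\log k)^2$.

The difficulty in Theorem \ref{Main} is the precision that it requires. When $u$ is bounded, doubling $y$ changes $\Psi(x,y;\tau)$ by a factor $1+O(1/\log y)$ only. We prove two comparison results that are accurate on this scale, uniformly in $u$ (Propositions \ref{Upper} and \ref{Lower}). They reduce the problem to large deviations of linear forms in the $\lambda_f(p)$ with $p\asymp y$. Their proofs use the saddle point method of Hildebrand and Tenenbaum \cite{HiTe}, and the fact that $\lambda_f$ is real. As in \cite{La}, we pass from $\h$ to the random model of Cogdell and Michel \cite{CoMi} by the Petersson formula. The lower bound combines Cram\'er's exponential tilting with Soundararajan's resonance method \cite{So}, which Hough \cite{Ho} applied to character sums. At the small primes our resonator is the $GL_2$ version of one used in \cite[Section 5]{DZZ}.

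\section{Cancellation without GRH: proofs of Theorem \ref{Linnik} and Corollary \ref{NoGRH}}

We begin with two tools that are also needed in Section 3. Suppose that $|a(n)|\leq\tau(n)$, that $2\leq T\leq x$, and that $c\geq 1+1/\log x$ and $x^c\ll x$. The truncated Perron formula, together with the bound $\sum_{|n-x|\leq w}\tau(n)\ll w\log x+\sqrt x$ for $w\leq x$, gives
\begin{equation}\label{Perron}
\sum_{n\leq x}a(n)=\frac1{2\pi i}\int_{c-iT}^{c+iT}\sum_{n\geq1}\frac{a(n)}{n^s}\,\frac{x^s}{s}\,ds+O\left(\frac{x(\log x)^2}{T}+\sqrt x\right).
\end{equation}
For $z\geq2$ put
$$\zeta(s,z)=\prod_{p\leq z}\left(1-\frac1{p^s}\right)^{-1},\qquad
L_z(s,f)=\prod_{p\leq z}\left(1-\frac{e^{i\theta_f(p)}}{p^s}\right)^{-1}\left(1-\frac{e^{-i\theta_f(p)}}{p^s}\right)^{-1}.$$

\begin{lem}\label{Real}
Fix $\sigma_1>1/2$. Let $\sigma\geq\sigma_1$ and $z\geq 2$, where $z=\infty$ is allowed if $\sigma>1$. For every form $f$ and all real $t$ and $a$ we have
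\begin{gather}
|L_z(\sigma+it,f)|\ll\zeta(\sigma,z)^{3/2}|\zeta(\sigma+2it,z)|^{1/2},\label{Pointwise}\\
\int_{a-1}^{a+1}|L_z(\sigma+it,f)|^{3/4}dt\leq3\int_{-1}^1|\zeta(\sigma+it,z)|^{3/2}dt.\label{Majorant}
\end{gather}
\end{lem}

\begin{proof}
We have $\log|L_z(\sigma+it,f)|=\sum_{p\leq z}\lambda_f(p)\cos(t\log p)p^{-\sigma}+O(1)$. So \eqref{Pointwise} follows from the inequality $2|\cos\phi|\leq\frac32+\frac12\cos2\phi$.

The majorant principle \cite[Chapter 7]{Mo} states that if $|a_n|\leq A_n$ and $\sum A_n<\infty$, then $\int_{-1}^1|\sum a_nn^{-it}|^2dt\leq3\int_{-1}^1|\sum A_nn^{-it}|^2dt$. The Dirichlet coefficients of $L_z(s+ia,f)^{3/8}$ are majorized by those of $\zeta(s,z)^{3/4}$, and \eqref{Majorant} follows.
\end{proof}

The next lemma, of Hal\'asz type, shows that a large sum forces $\lambda_f(p)$ to be close to $2$ on average.

\begin{lem}\label{Pretend}
For every $\eta>0$ there is $B=B(\eta)>0$ such that, if $x\geq3$ and $|S_f(x)|\geq\eta x\log x$, then
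$$\mathcal D:=\sum_{p\leq x}\frac{2-\lambda_f(p)}{p}\leq B.$$
\end{lem}

\begin{proof}
We may suppose that $x$ is large in terms of $\eta$. Apply \eqref{Perron} with $c=1+1/\log x$ and $T=(\log x)^2$. Let $U\geq1$ be a constant. For $|t|\leq U/\log x$ we have $|L(c+it,f)|\leq(\log x)^2e^{O(U)-\mathcal D}$, so these $t$ contribute $\ll e^{O(U)-\mathcal D}x\log x$.

For the other $t$ we write $|L|=|L|^{3/4}|L|^{1/4}$. By \eqref{Majorant}, the integral of $|L(c+it,f)|^{3/4}$ over any interval of length $2$ is $\ll(\log x)^{1/2}$. By \eqref{Pointwise},
$$|L(c+it,f)|^{1/4}\ll(\log x)^{1/2}\left(\frac{1/|t|+\log(2+|t|)}{\log x}\right)^{1/8}.$$
Treating $|t|\leq1$ and $1\leq|t|\leq T$ separately, we obtain
$$\eta\ll e^{O(U)-\mathcal D}+U^{-1/8}+\frac{(\log\log x)^{9/8}}{(\log x)^{1/8}}.$$
It remains to take $U$ large in terms of $\eta$.
\end{proof}

We also need a large sieve inequality with the correct power of $\log K$.

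\begin{lem}\label{RS}
Let $N=K^{16}$ and $w(n)=n^{-1-1/\log N}(1-e^{-n/N})$. For any set $\cE$ of forms of weight $\leq K$ we have
$$\sum_{n\geq1}w(n)\Big|\sum_{f\in\cE}\lambda_f(n)\Big|^2\ll|\cE|(\log K)^4.$$
\end{lem}

\begin{proof}
Expand the square, and put $s_0=1+1/\log N$. Each diagonal term is at most $\sum\tau(n)^2n^{-s_0}\ll(\log K)^4$.

Now let $f\neq g$. The Rankin--Selberg $L$-function $L(s,f\times g)$ is entire, and by the convexity bound it is $\ll(K+|\im(s)|)^2$ for $\re(s)\geq3/4$ (see \cite[Chapter 5]{IwKo}). Put $Z(s)=\sum\lambda_f(n)\lambda_g(n)n^{-s}=L(s,f\times g)/\zeta(2s)$. Then
$$\sum_{n\geq 1}w(n)\lambda_f(n)\lambda_g(n)=Z(s_0)-\frac1{2\pi i}\int_{(1)}Z(s_0+s)\Gamma(s)N^sds.$$
We move the line to $\re(s)=-1/4$. The residue at $s=0$ cancels $Z(s_0)$, and what remains is $\ll K^2N^{-1/4}=K^{-2}$. Since $|\cE|\leq K^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Linnik}]
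Implied constants may depend on $\eta$. Let $\cE$ be the set of forms to be counted, and let $A$ be large in terms of $\eta$. If $X\leq(2v)^A$ then $|\cE|\leq K^2=X^{2v}\leq(2v)^{2Av}$. So we suppose that $X>(2v)^A$.

The terms of the sum in Lemma \ref{Pretend} are non-negative, so every $f\in\cE$ satisfies $\sum_{p\leq X}(2-\lambda_f(p))/p\leq B$. Define $P$ by $\log P=e^{-B-3}\log X$. By Mertens' estimates, for $f\in\cE$ we have
$$s_f:=\sum_{P<p\leq X}\frac{\lambda_f(p)}p\geq1,\qquad\prod_{5<p\leq P}\left(1+\frac{2\lambda_f(p)}p\right)\gg(\log P)^4.$$
Let $N=K^{16}$ and $r=\lceil\log N/\log P\rceil$. Then $r\ll v$, and we can make $r^3/P$ as small as we wish by taking $A$ large. On the circle $|z|=r/s_f$ we have
$$\prod_{P<p\leq X}\left(1+\frac{\lambda_f(p)z}{p}\right)=e^{s_fz}\left(1+O\left(\frac{r^2}P\right)\right).$$
By the formulae of Cauchy and Stirling, the coefficient of $z^r$ in this product is
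$$\frac{s_f^r}{r!}\left(1+O\left(\frac{r^{5/2}}P\right)\right)\geq\frac1{2\,r!}.$$

Put $a(n)=\tau(m)$ if $n=mp_1\cdots p_r$, where $m$ is a product of distinct primes in $(5,P]$ and $P<p_1<\dots<p_r\leq X$. Put $a(n)=0$ otherwise. We have just shown that
$$\sum_{n}\frac{a(n)\lambda_f(n)}n\gg\frac{(\log P)^4}{r!}\qquad(f\in\cE).$$
If $a(n)\neq0$ then $n\geq N$. Therefore
$$\sum_n\frac{a(n)^2}{n^2w(n)}\ll\prod_{p\leq X}\left(1+\frac{4p^{1/\log N}}{p}\right)\ll(\log P)^4.$$
Summing over $f\in\cE$, and using the Cauchy--Schwarz inequality and Lemma \ref{RS}, we get
$$\left(|\cE|\frac{(\log P)^4}{r!}\right)^2\ll(\log P)^4\,|\cE|(\log K)^4.$$
Hence $|\cE|\ll v^4(r!)^2$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NoGRH}]
(a) For $j\geq1$ let $A_j=4C_{1/j}/\ep$. Let $\cE_j$ be the set of forms $f$ such that $|S_f(x)|\geq(x\log x)/j$ for some $x\geq(\log k)^{A_j}$, where $k$ is the weight of $f$. There are at most $K^{\ep/2}$ forms of weight $\leq K^{\ep/4}$. For large $K$, Theorem \ref{Linnik} with $X=(\log K)^{A_j/2}$ shows that $\cE_j$ has at most $K^{\ep/2}$ members with weight in $(K^{\ep/4},K]$. So there is $k_j$ such that, for $K\geq k_j$, the set $\cE_j$ has at most $2^{-j}K^{\ep}$ members of weight $\leq K$.

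Let $\cE$ be the union over $j$ of the members of $\cE_j$ of weight $\geq k_j$. It has the required size. For each $j$ the set $\cE_j\setminus\cE$ is finite, and each fixed form satisfies \eqref{SMALL} as $x\to\infty$. This proves (a).

(b) Put $K_j=K^{2^{-j}}$. As long as $K_j^{\ep/2}\geq3$, Theorem \ref{Linnik} with $X=K_j^{\ep/2}$ gives $O_{\ep,\eta}(1)$ exceptions with weight in $(K_{j+1},K_j]$. There are $O(\log\log K)$ such $j$, and the remaining weights are $O_\ep(1)$.
\end{proof}

\section{Comparison with sums over friable integers}

In this section $\ep\in(0,1)$, $\delta\in(0,1/64]$ and $H\geq1$ are fixed, $y$ tends to infinity, and $x$ satisfies \eqref{Range}. We put
$$\alpha=1-\frac{\log\log x}{\log y},\qquad V=\sqrt u\,\log y.$$
Let $\cG$ be the set of multiplicative functions $g$ such that $0\leq g\leq\tau$ and, for all $j\geq1$,
$$g(p^j)\geq(j+1)\big(1-2j\sqrt{p/y}\big)\ \text{ if }p\leq\delta y,\qquad g(p^j)=0\ \text{ if }p>Hy.$$
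In particular $g(p)\geq3/2$ for $p\leq\delta y$. The function $\tau_y(n)=\tau(n)\mathbf 1_{P^+(n)\leq y}$ belongs to $\cG$.

All estimates below are uniform in $x$ and $g$. The implied constants may depend on $\ep$, $\delta$ and $H$. For $g=\tau_y$ they do not depend on $H$, since we may then take $H=1$.

Write $\widehat g(s)=\sum g(n)n^{-s}$. For $1/2+\ep/8\leq\sigma\leq2$, the contribution of a prime $p\leq Hy$ to $-\widehat g'(\sigma)/\widehat g(\sigma)$ is $\ll p^{-\sigma}\log p$, and it has exactly this order if $p\leq\delta y$. Hence
$$-\frac{\widehat g'}{\widehat g}(\sigma)\asymp\int_1^y\frac{dw}{w^{\sigma}}=\frac{e^\xi-1}{\xi}\log y,\qquad\text{where }\xi=(1-\sigma)\log y.$$
The left side decreases with $\sigma$, and $\log x\leq y^{1/2-\ep/6}$ by \eqref{Range}. So there is a unique $\sigma=\sigma_g$ in this interval at which it equals $\log x$. We call it the \emph{saddle point} of $g$. There we have $(e^\xi-1)/\xi\asymp u$, and therefore
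\begin{equation}\label{Saddle}
\sigma\geq\frac12+\frac\ep8,\qquad y^{1-\sigma}\asymp u\log2u,\qquad\sigma=\alpha+o(1),
\end{equation}
and
\begin{equation}\label{Variance}
\sum_{p\leq\delta y}\frac{(\log p)^2}{p^\sigma}\asymp\sum_{p\leq Hy}\frac{(\log p)^2}{p^\sigma}\asymp V^2.
\end{equation}

\begin{lem}\label{Decay}
Let $g\in\cG$, $\sigma=\sigma_g$ and $D(t)=\sum_{p\leq\delta y}(1-\cos(t\log p))p^{-\sigma}$. Then
\begin{align}
D(t)&\gg\sqrt u&&\text{if }1/\log y\leq|t|\leq\exp\big((\log y)^{4/3}\big),\label{D1}\\
e^{-D(t)}&\ll\frac{1/|t|+\log(2+|t|)}{\log y}&&\text{if }t\neq0,\label{D2}\\
e^{-3D(t)/2}&\ll_{T_0}(1+V|t|)^{-5/4}&&\text{if }|t|\leq T_0,\text{ with $T_0$ fixed}.\label{D3}
\end{align}
\end{lem}

\begin{proof}
For $\sqrt y\leq w\leq y$ and $|t|\leq\exp((\log y)^{4/3})$, the Vinogradov--Korobov zero-free region \cite[Chapter 8]{IwKo} gives
$$\sum_{p\leq w}p^{-it}\log p=\frac{w^{1-it}}{1-it}+O\left(we^{-(\log y)^{1/10}}\right).$$
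Let $l=\log y/(3\log3u)$, so that $l\gg1$, and let $I=[\delta ye^{-l},\delta y]\subset[\sqrt y,y]$. By \eqref{Saddle} we have $w^{1-\sigma}\asymp y^{1-\sigma}$ on $I$. Partial summation gives
$$D(t)\log y\geq\int_I\frac{1-\cos(t\log w)}{w^\sigma}dw+O\left(y^{1-\sigma}le^{-(\log y)^{1/10}}\right).$$
If $|t|\geq1/\log y$, the integral is $\gg y^{1-\sigma}l\min(1,t^2l^2)\gg y^{1-\sigma}l/(\log3u)^2$, and it dominates the error term. Thus $D(t)\gg u/(\log3u)^2$, which implies \eqref{D1}.

Next, $\sigma\leq1+O(1/\log y)$ by \eqref{Saddle}. Hence
$$D(t)\geq\sum_{p\leq y}\frac{1-\cos(t\log p)}p-O(1)=\log\frac{\log y}{|\zeta(1+1/\log y+it)|}-O(1),$$
and \eqref{D2} follows from the classical bound for $\zeta$.

If $|t|\leq1/\log y$ then $D(t)\gg(Vt)^2$ by \eqref{Variance}, which gives \eqref{D3}. For the other $t$, apply \eqref{D2} to $e^{-5D(t)/4}$ and \eqref{D1} to $e^{-D(t)/4}$.
\end{proof}

We deduce the local behaviour of the summatory function of $g$.

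\begin{lem}\label{Local}
Let $g\in\cG$ and $\sigma=\sigma_g$. Define $N_g(w)$ for $w>0$ by
$$\sum_{n\leq w}g(n)=N_g(w)\frac{w^\sigma\widehat g(\sigma)}{V}.$$
Then $N_g(w)\ll1$ for all $w$, and $N_g(w)\gg1$ for $x/y\leq w\leq x$. Moreover $N_g(vw)=N_g(w)+o(1)$, uniformly for $w>0$ and for $v$ in a fixed compact subset of $(0,\infty)$.
\end{lem}

\begin{proof}
It is enough to show that every sequence of triples $(x,y,g)$ with $y\to\infty$ has a subsequence along which the assertions hold. So we may assume that $\sigma\to\sigma_0$, and that $u$ tends to a limit $u_0\in(1,\infty]$.

Choose an integer $n$ at random, with probability $g(n)n^{-\sigma}/\widehat g(\sigma)$, and let $Z=\log(n/x)/V$. The exponents of the primes in $n$ are independent, and $\ex Z=0$. Each Euler factor of $\ex\,n^{it}=\widehat g(\sigma-it)/\widehat g(\sigma)$ has modulus at most $\exp(-g(p)(1-\cos(t\log p))p^{-\sigma}+O(p^{-2\sigma}))$. Hence \eqref{D3} gives
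\begin{equation}\label{Dominate}
|\ex\,e^{itZ}|\ll_{T_0}(1+|t|)^{-5/4}\qquad(|t|\leq T_0V).
\end{equation}

We claim that along a subsequence $Z$ converges in law to a variable with a bounded, uniformly continuous density $\psi$, which is positive on $[-1/\sqrt{u_0},0]$.

Suppose first that $u_0=\infty$. By \eqref{Variance}, $\log n$ is a sum of independent variables with total variance $\asymp V^2$, and their third absolute central moments have sum $\ll V^2\log y=o(V^3)$. By Lyapunov's theorem the claim holds with a Gaussian $\psi$.

Suppose next that $u_0<\infty$. We may assume that $(1-\sigma)\log y\to\xi_0$. Since $g(p)=2+O(\sqrt{p/y})$ for $p\leq Hy$, the prime number theorem gives
$$\ex\,n^{it/\log y}\to\exp\left(2\int_0^1(e^{itv}-1)e^{\xi_0v}\frac{dv}v\right).$$
Recall that $\int_0^\infty\rho(v)e^{zv}dv=\exp(\gamma+\int_0^1(e^{zv}-1)\,dv/v)$, where $\gamma$ is Euler's constant \cite[Chapter III.5]{Te}. So the limiting density of $\log n/\log y$ is proportional to $\rho_2(v)e^{\xi_0v}$. This is positive on $[u_0-1,u_0]$, and the claim follows.

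Let $\Phi$ be continuous and integrable, with compactly supported Fourier transform. By Fourier inversion, \eqref{Dominate} and dominated convergence, we have uniformly for $w>0$
$$V\,\ex\,\Phi\big(\log(n/w)\big)=\psi\left(\frac{\log(w/x)}V\right)\int_{\mathbb R}\Phi+o(1).$$
For $a>0$, the function $\Phi_a(v)=e^{av}\mathbf 1_{v\leq0}$ has majorants and minorants of this kind that are arbitrarily close to it in $L^1$ (see \cite{GrVa}). Also $\Phi_a$ is monotonic in $a$. Therefore
$$N_g(w)=V\,\ex\,\Phi_\sigma\big(\log(n/w)\big)=\frac1{\sigma_0}\psi\left(\frac{\log(w/x)}V\right)+o(1).$$
All three assertions follow.
\end{proof}

For the rest of the paper $\sigma$ denotes the saddle point of $\tau_y$, and we put
$$\Delta=\frac{y^{1-\sigma}}{\log y},\qquad M=2\sum_{\delta y<p\leq y}\frac1{p^\sigma},\qquad\cQ=\frac{x^\sigma\zeta(\sigma,y)^2}V.$$
Then $M\asymp\Delta\asymp(u\log 2u)/\log y$, and $\cQ\asymp\Psi(x,y;\tau)$ by Lemma \ref{Local}.

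\begin{lem}\label{Gap}
We have $\Psi(x,y;\tau)-\Psi(x,y/2;\tau)\gg\min(1,\Delta)\cQ$.
\end{lem}

\begin{proof}
Let $\nu(n)$ be the number of primes in $(y/2,y]$ that divide $n$. Since $\tau(m)\leq\tau(pm)\leq2\tau(m)$, Lemma \ref{Local} gives
$$\sum_{n\leq x}\tau_y(n)\nu(n)\gg\Delta\cQ,\qquad\sum_{n\leq x}\tau_y(n)\nu(n)^2\ll(\Delta+\Delta^2)\cQ.$$
Now apply the Cauchy--Schwarz inequality.
\end{proof}

We can now give a criterion for $S_f(x)$ to be small. Let $\cR$ be the rectangle $\sigma\leq\re(s)\leq2$, $|\im(s)|\leq x$.

\begin{pro}\label{Upper}
Fix $0<\vartheta<1$. There is $\eta=\eta(\ep,\delta,\vartheta)>0$, independent of $H$, such that the following holds when $y$ is large in terms of $\ep$, $\delta$, $\vartheta$ and $H$. Suppose that a form $f$ satisfies
\begin{equation}\label{Hyp}
\Big|\sum_{\delta y<p\leq Hy}\frac{\lambda_f(p)}{p^s}\Big|\leq\vartheta M\quad\text{and}\quad\Big|\sum_{Hy<p\leq x}\frac{\lambda_f(p)}{p^s}\Big|\leq\eta M
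\end{equation}
for all $s\in\cR$. Then $|S_f(x)|\leq\Psi(x,y;\tau)$.
\end{pro}

\begin{proof}
Here the implied constants depend only on $\ep$, $\delta$ and $\vartheta$, while the $o(\cdot)$ terms may also depend on $\eta$ and $H$. Suppose that $\eta\leq(1-\vartheta)/4$. Put $\vartheta'=(1+\vartheta)/2$, $z=\delta y$ and $E(s)=L_x(s,f)/L_z(s,f)$. On $\cR$ we have
$$\log E(s)=\sum_{z<p\leq x}\frac{\lambda_f(p)}{p^s}+o(M),\qquad\text{and so}\qquad|\log E(s)|\leq\vartheta'M.$$
Note also that $\zeta(\sigma,z)^2e^M\leq\zeta(\sigma,y)^2$.

By \eqref{Saddle} we have $x^{1-\sigma}=(y^{1-\sigma})^u\gg1$. Apply \eqref{Perron} to $L_x(s,f)$ with $T=x^{1-\sigma}(\log x)^6$ and $c=\max(\sigma,1+1/\log x)$, and move the contour to $\re(s)=\sigma$. The horizontal segments contribute $\ll x\zeta(\sigma,y)^2/T$. Since $V\leq\log x$, we obtain
\begin{equation}\label{Shifted}
S_f(x)=\frac1{2\pi i}\int_{\sigma-iT}^{\sigma+iT}L_z(s,f)E(s)\frac{x^s}sds+O\left(\frac{\cQ}{(\log x)^3}\right).
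\end{equation}
The integral is $\ll\cQ(\log x)^2e^{-(1-\vartheta')M}$. If $u\geq(\log y)^{5/4}$, then $M/\log\log x\to\infty$. In this case $S_f(x)=o(\cQ)$, and we are done.

Now let $u<(\log y)^{5/4}$. Then $\log T\ll u\log2u+\log\log y$, and so $2T\leq\exp((\log y)^{4/3})$. Put $\cK(t)=|L_z(\sigma+it,f)|/\zeta(\sigma,z)^2$, so that $\cK(t)\leq1$, and let $t_0=(\log y)^{-1/2}$. We have $|\zeta(\sigma+it,z)|\asymp\zeta(\sigma,z)e^{-D(t)}$. By \eqref{Majorant} and \eqref{D3}, the integral of $\cK^{3/4}$ over any interval of length $2$ is $\ll1/V$. For $t_0\leq|t|\leq T$, the bounds \eqref{Pointwise}, \eqref{D1} and \eqref{D2} give, for some $c_1>0$,
$$\cK(t)^{1/4}\ll e^{-D(2t)/8}\ll e^{-c_1\sqrt u}\left(\frac{\sqrt{\log y}+\log T}{\log y}\right)^{1/16}=o\left(\frac1{\log T}\right).$$
It follows that
\begin{equation}\label{L1}
\int_{|t|\leq t_0}\cK(t)dt\ll\frac1V,\qquad\int_{t_0\leq|t|\leq T}\frac{\cK(t)}{1+|t|}dt=o\left(\frac1V\right).
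\end{equation}

Define $\beta\in[-\vartheta,\vartheta]$ and $E^*(s)$ by
$$\beta M=\sum_{z<p\leq Hy}\frac{\lambda_f(p)}{p^\sigma},\qquad E^*(s)=\prod_{z<p\leq y}\left(1-\frac\beta{p^s}\right)^{-2}.$$
Then $|\log E^*(s)|\leq\vartheta'M$ on $\cR$, and so $|E(s)-E^*(s)|\leq2Me^{\vartheta'M}$ there. Now let $s=\sigma+it$ with $|t|\leq t_0$. Then $p^{-it}=y^{-it}+o(1)$ for $z<p\leq Hy$. Hence $\log E^*(s)$ and the first sum in \eqref{Hyp} both equal $\beta My^{-it}+o(M)$. For these $s$ we therefore have the better bound $|E(s)-E^*(s)|\leq2\eta Me^{\vartheta'M}$.

Let $a(n)$ be the Dirichlet coefficients of $L_z(s,f)E^*(s)$. Formula \eqref{Shifted} also holds for $\sum_{n\leq x}a(n)$, with $E^*$ in place of $E$. Subtracting and using \eqref{L1}, we get
$$S_f(x)-\sum_{n\leq x}a(n)\ll(\eta+o(1))Me^{-(1-\vartheta')M}\cQ+\frac{\cQ}{(\log x)^3}\ll(\eta+o(1))\min(1,\Delta)\cQ.$$
On the other hand $|a(n)|\leq\tau_y(n)$ for all $n$, and $|a(n)|\leq\vartheta\tau_y(n)$ if $P^+(n)>y/2$. Thus
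$$\Big|\sum_{n\leq x}a(n)\Big|\leq\Psi(x,y;\tau)-(1-\vartheta)\big(\Psi(x,y;\tau)-\Psi(x,y/2;\tau)\big).$$
The result follows from Lemma \ref{Gap} if $\eta$ is small enough.
\end{proof}

In the opposite direction we only need to treat non-negative functions.

\begin{pro}\label{Lower}
Fix $\gamma_0>0$. Suppose that $g\in\cG$ satisfies
$$\sum_p\big(g(p)-\tau_y(p)\big)\left(\frac yp\right)^{\varsigma}\geq\gamma_0\frac y{\log y}\qquad\text{whenever }|\varsigma-\alpha|\leq\gamma_0.$$
If $y$ is large, then $\sum_{n\leq x}g(n)\geq\Psi(x,y;\tau)+2$.
\end{pro}

\begin{proof}
Put $d(p^j)=g(p^j)-\tau_y(p^j)$. This vanishes for $p>Hy$, and is $\ll j^2\sqrt{p/y}$ otherwise. For $0\leq r\leq1$, let $g_r\in\cG$ be the multiplicative function with $g_r(p^j)=\tau_y(p^j)+rd(p^j)$. Let $\varsigma$ be its saddle point, and put $\cQ_r=x^\varsigma\widehat{g_r}(\varsigma)/V$ and $\Delta_r=y^{1-\varsigma}/\log y$. By the upper bound in Lemma \ref{Local},
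\begin{align*}
\frac d{dr}\sum_{n\leq x}g_r(n)&=\sum_{p\leq Hy}\sum_{j\geq1}d(p^j)\sum_{\substack{m\leq x/p^j\\ p\nmid m}}g_r(m)\\
&=\cQ_r\Bigg(\sum_{p\leq Hy}\frac{d(p)}{p^\varsigma}N_{g_r}\left(\frac xp\right)+O\bigg(\sum_{p\leq Hy}\frac{\sqrt{p/y}}{p^{2\varsigma}}\bigg)\Bigg).
\end{align*}
The $O$-term is $\ll y^{-1/2}\sum_{p\leq Hy}p^{-\varsigma}\ll y^{-1/2}\log x=o(\Delta_r)$.

In the main sum we replace $N_{g_r}(x/p)$ by $N_{g_r}(x/y)$. Fix $a\in(0,1)$. By Lemma \ref{Local}, the primes $p>ay$ cause an error $o(\Delta_r)$. The primes $p\leq ay$ cause an error $\ll\sum_{p\leq ay}\sqrt{p/y}\,p^{-\varsigma}\ll a^{1/4}\Delta_r$, because $\varsigma\leq5/4$. As $a$ is arbitrary, the total error is $o(\Delta_r)$.

Now $N_{g_r}(x/y)\gg1$, and $|\varsigma-\alpha|\leq\gamma_0$ by \eqref{Saddle}. So the derivative is $\gg\cQ_r\Delta_r\gg\sqrt x/(\log x)^2$, uniformly in $r$. Integrating over $0\leq r\leq 1$ completes the proof.
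\end{proof}

\section{The frequency of large sums: proofs of Theorem \ref{Main} and Corollary \ref{Omega}}

Let $\omega_f=2\pi^2/((k-1)L(1,\text{Sym}^2f))$ be the harmonic weight of $f\in\h$. We write $\sum^h$ for a sum weighted by $\omega_f$, and $|\mathcal A|_h=\sum_{f\in\mathcal A}\omega_f$. By Deligne's bound and the appendix to \cite{HoLo},
\begin{equation}\label{Weights}
\frac1{k(\log k)^3}\ll\omega_f\ll\frac{\log k}k.
\end{equation}
Let $\theta_p$ be independent random variables with the Sato--Tate law $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. Let $\X$ be the multiplicative function with $\X(p^j)=\sin((j+1)\theta_p)/\sin\theta_p$. The $\X(n)$ are orthonormal and satisfy \eqref{Hecke}, and $\ex\,e^{t\X(p)}=e^{J(t)}$.

If $\Phi$ is a function of the $\theta_p$, we write $\Phi(f)$ for its value at $\theta_p=\theta_f(p)$. We say that $\Phi$ has \emph{length} at most $N$ if it is a linear combination of the $\X(n)$ with $n\leq N$. By \eqref{Hecke}, the length of a product is at most the product of the lengths.

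\begin{lem}\label{Petersson}
If $k$ is large and $\Phi$ has length at most $k^2/10^4$, then
$$\sumh_{f\in\h}\Phi(f)=\ex\,\Phi+O\big(ke^{-k}\|\Phi\|_\infty\big).$$
\end{lem}

\begin{proof}
By \cite[Lemma 2.1]{RuSo} we have $\sum^h_f\lambda_f(n)=\mathbf 1_{n=1}+O(e^{-k})$ for $n\leq k^2/10^4$. If $\Phi=\sum a_n\X(n)$, then $\sum|a_n|\leq k(\sum|a_n|^2)^{1/2}\leq k\|\Phi\|_\infty$.
\end{proof}

We record two consequences. The first handles the large primes, and the second the primes of size about $y$.

\begin{lem}\label{Block}
Let $P\geq2$, $\mu>0$ and $|c_p|\leq1$. Let $\ell\geq1$ be an integer with $(2P)^\ell\leq k/100$. Then, with an absolute constant $C_1$,
$$\bigg|\bigg\{f\in\h:\Big|\sum_{P<p\leq2P}c_p\lambda_f(p)\Big|\geq\frac{\mu P}{\log P}\bigg\}\bigg|_h\ll\left(\frac{C_1\ell\log P}{\mu^2P}\right)^\ell.$$
\end{lem}

\begin{proof}
The $\X(p)$ are independent, symmetric and bounded. So Khintchine's inequality gives $\ex|\sum c_p\X(p)|^{2\ell}\leq(C_1\ell P/\log P)^\ell$. By Lemma \ref{Petersson}, the corresponding harmonic moment differs from this expectation by $O(k^3e^{-k})$. Now apply Markov's inequality.
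\end{proof}

\begin{lem}\label{Laplace}
Fix $A\geq1$, and let $y\to\infty$ with $y=o(\log k)$. Let $Y=\sum_{p\leq Ay}t_p\X(p)$, where $t_p\in[-A,A]$. If $\Phi$ has length at most $e^{Ay}$ and $\|\Phi\|_\infty\leq e^{Ay/\log y}$, then
$$\sumh_{f\in\h}\Phi(f)e^{Y(f)}=\ex\big(\Phi e^Y\big)+o(1).$$
\end{lem}

\begin{proof}
We have $\|Y\|_\infty\ll_Ay/\log y$. Replace $e^Y$ by its Taylor polynomial of degree $\lfloor A'y/\log y\rfloor$. If $A'$ is large in terms of $A$, this changes $\Phi e^Y$ by $o(1)$, uniformly. The resulting function has length and supremum at most $e^{O(y)}\leq k$, so Lemma \ref{Petersson} applies.
\end{proof}

We next describe $C(\alpha)$ as a maximum. The function $J$ is even and strictly convex, with $J(0)=0$ and $J'(t)\ll t$ for $t\geq0$. For $t\geq2$ we have $\ex\,e^{t\X(p)}\asymp e^{2t}t^{-3/2}$ and $\ex\big((2-\X(p))e^{t\X(p)}\big)\asymp e^{2t}t^{-5/2}$. Hence $2t-J(t)\ll\log t$ and $2-J'(t)\ll1/t$. So for $1/2<\alpha\leq1$ the function
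$$F(\kappa):=\int_0^\infty\Big(2\kappa v^{-\alpha}\mathbf 1_{v\leq1}-J(\kappa v^{-\alpha})\Big)dv\qquad(\kappa>0)$$
is finite, strictly concave and continuously differentiable, and we may differentiate under the integral sign. A change of variables gives
$$F(b^\alpha)=-b\,\mathcal I(\alpha)+2b\int_1^{1/b}w^{-\alpha}dw.$$
The derivative in $b$ vanishes when $2\int_1^{1/b}w^{-\alpha}dw-\mathcal I(\alpha)=2b^{\alpha-1}$, that is, when $2b^\alpha=C(\alpha)$. At this point $F(b^\alpha)=2b^\alpha$. Thus $F$ attains its maximum $C(\alpha)$ at $\kappa_0=C(\alpha)/2$.

\begin{proof}[Proof of Theorem \ref{Main}]
If the theorem were false, there would be a sequence of counterexamples with $k\to\infty$ and $y=o(\log k)$. We may assume that $\alpha\to\alpha_0$ along it, where $\alpha_0\in(1/2,1]$ by \eqref{Range}. Then also $\sigma\to\alpha_0$. Let $F$ and $\kappa_0$ correspond to $\alpha_0$, and put
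$$\mathcal A=\{f\in\h:S_f(x)>\Psi(x,y;\tau)\},\qquad\mathcal B=\{f\in\h:|S_f(x)|>\Psi(x,y;\tau)\}.$$
Both $\log x$ and $\log\log k$ are $o(y/\log y)$. Since $\mathcal A\subset\mathcal B$, and in view of \eqref{Weights}, it is enough to prove that
\begin{equation}\label{Goal}
\limsup\frac{\log y}y\log|\mathcal B|_h\leq-C(\alpha_0)\leq\liminf\frac{\log y}y\log|\mathcal A|_h.
\end{equation}

\emph{The upper bound.} Fix $\delta$ and $\vartheta$, take $\eta$ from Proposition \ref{Upper}, and then fix a large $H$. Every $f\in\mathcal B$ violates one of the inequalities \eqref{Hyp} at some point of $\cR$. The sums in \eqref{Hyp} have derivative $O(x)$. So there is a set $\mathcal N\subset\cR$ of $O(x^5)$ points on which they attain their maximum modulus up to an error $o(M)$.

We first treat the second sum. For $P=2^jHy\leq x$ with $j\geq0$, put $\mu_P=(y/P)^{1/2-\ep/16}$. Suppose that
\begin{equation}\label{Dyadic}
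\Big|\sum_{P<p\leq\min(2P,x)}\frac{\lambda_f(p)}{p^s}\Big|\leq\frac{\mu_PP^{1-\sigma}}{\log P}
\end{equation}
for all these $P$ and all $s\in\mathcal N$. Since $1-\sigma\leq1/2-\ep/8$, the right sides have sum $\ll_\ep H^{-\ep/16}\Delta$. So the second inequality in \eqref{Hyp} holds if $H$ is large.

Apply Lemma \ref{Block} with $c_p=P^\sigma p^{-s}\mathbf 1_{p\leq x}$ and $\ell=\lceil y/\log P\rceil$. This is allowed because $(2P)^\ell=e^{O(y)}$. For large $H$, the forms that violate \eqref{Dyadic} for given $P$ and $s$ have harmonic measure
$$\ll\left(2C_1\Big(\frac yP\Big)^{\ep/8}\right)^\ell\leq\exp\left(-\frac{\ep y}{16}\cdot\frac{\log(P/y)}{\log P}\right)\leq\exp\left(-\frac{\ep\log H}{32}\cdot\frac y{\log y}\right).$$
After summing over $P$ and $s$, this is at most $\exp(-C(\alpha_0)y/\log y)$ if $H$ is large.

Now suppose that the first inequality in \eqref{Hyp} fails. Then there are $s\in\mathcal N$ and a complex number $\omega$ with $\omega^{\lfloor x\rfloor}=1$ such that
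$$\sum_{\delta y<p\leq Hy}t_p\lambda_f(p)\geq(\vartheta-o(1))\kappa_0y^\sigma M,\qquad\text{where }t_p=\kappa_0y^\sigma\re(\omega p^{-s}).$$
There are $O(x^6)$ pairs $(s,\omega)$, and $|t_p|\leq\kappa_0(y/p)^\sigma$. By Markov's inequality and Lemma \ref{Laplace} with $\Phi=1$, these forms have harmonic measure
$$\ll x^6\exp\bigg(\sum_{\delta y<p\leq Hy}J\big(\kappa_0(y/p)^\sigma\big)-(\vartheta-o(1))\kappa_0y^\sigma M\bigg).$$
By the prime number theorem, this is at most
$$\exp\left(-\frac y{\log y}\left(2\vartheta\kappa_0\int_\delta^1v^{-\alpha_0}dv-\int_\delta^\infty J(\kappa_0v^{-\alpha_0})dv+o(1)\right)\right).$$
As $\vartheta\to1$ and then $\delta\to0$, the difference of the two integral terms tends to $F(\kappa_0)=C(\alpha_0)$. This proves the first inequality in \eqref{Goal}.

\emph{The lower bound.} Fix $\kappa>\kappa_0$, a small $\delta$ and a large $H$. Put $t_p=\kappa(y/p)^{\alpha_0}$ and $d_p=\lceil\sqrt{y/p}\,\rceil$, and define
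$$Y=\sum_{\delta y<p\leq Hy}t_p\X(p),\qquad R=\prod_{p\leq\delta y}\frac1{d_p}\bigg(\sum_{0\leq a<d_p}\X(p^a)\bigg)^2,\qquad W=\frac{R\,e^Y}{\ex\,e^Y}.$$
The length of $R$ is at most $\prod_{p\leq\delta y}p^{2(d_p-1)}=e^{O(y)}$. Moreover
\begin{equation}\label{SupR}
\|R\|_\infty\leq\prod_{p\leq\delta y}d_p^3\leq\exp\bigg(3\sum_{p\leq\delta y}\sqrt{y/p}\bigg)\leq\exp\left(7\sqrt\delta\,\frac y{\log y}\right).
\end{equation}

Let $g(n)=\ex(W\X(n))$. We check that $g\in\cG$. The weight $W$ is a product over primes of independent non-negative factors of mean $1$. So $g$ is multiplicative, $|g|\leq\tau$, and $g(p^j)=0$ for $p>Hy$. By \eqref{Hecke}, the expansion of $W$ in terms of the $\X(n)$ has non-negative coefficients, and so $g\geq0$. Finally, let $p\leq\delta y$. For $j\leq a<d_p-j$, the product $\X(p^j)\X(p^a)$ is a sum of $j+1$ terms $\X(p^b)$ with $0\leq b<d_p$. Hence $g(p^j)\geq(j+1)(1-2j/d_p)$, as required.

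For $\delta y<p\leq Hy$ we have $g(p)=J'(t_p)$. So, uniformly for $\varsigma$ near $\alpha_0$,
\begin{multline*}
\frac{\log y}y\sum_p\big(g(p)-\tau_y(p)\big)\left(\frac yp\right)^\varsigma\\
\geq\int_\delta^H\big(J'(\kappa v^{-\alpha_0})-2\cdot\mathbf 1_{v\leq1}\big)v^{-\varsigma}dv-4\int_0^\delta v^{1/2-\varsigma}dv+o(1).
\end{multline*}
At $\varsigma=\alpha_0$, the main term tends to $-F'(\kappa)>0$ as $\delta\to0$ and $H\to\infty$. By continuity in $\varsigma$, Proposition \ref{Lower} applies for all small enough $\delta$ and large enough $H$.

Now use Lemma \ref{Laplace} with $\Phi=R\cdot\big(\sum_{n\leq x}\X(n)-\Psi(x,y;\tau)\big)$. Since $\ex\,e^Y\geq1$, we get
$$\sumh_{f\in\h}W(f)\big(S_f(x)-\Psi(x,y;\tau)\big)=\sum_{n\leq x}g(n)-\Psi(x,y;\tau)+o(1)\geq1.$$
Only the forms in $\mathcal A$ contribute positively, and $S_f(x)\leq x^2$. Hence, for fixed $0<\beta\leq1$, H\"older's inequality gives
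$$x^{-2(1+\beta)}\leq\bigg(\sumh_{f\in\mathcal A}W(f)\bigg)^{1+\beta}\leq|\mathcal A|_h^\beta\sumh_{f\in\h}W(f)^{1+\beta}.$$
By Lemma \ref{Laplace} again,
$$\sumh_{f\in\h}W(f)^{1+\beta}\ll\|R\|_\infty^2\exp\bigg(\sum_{\delta y<p\leq Hy}\Big(J((1+\beta)t_p)-(1+\beta)J(t_p)\Big)\bigg).$$
By convexity, $J((1+\beta)t)-(1+\beta)J(t)\geq0$. So after applying the prime number theorem we may extend the resulting integral from $[\delta,H]$ to $(0,\infty)$, where it equals $(1+\beta)F(\kappa)-F((1+\beta)\kappa)$. Together with \eqref{SupR}, this yields
$$\liminf\frac{\log y}y\log|\mathcal A|_h\geq-F(\kappa)+\frac{F((1+\beta)\kappa)-F(\kappa)}\beta-\frac{14\sqrt\delta}\beta.$$
Let $\delta\to0$, then $\beta\to0$, and then $\kappa\to\kappa_0$. Since $F'(\kappa_0)=0$, we obtain the second inequality in \eqref{Goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Omega}]
Take $y=c\log k$ with $0<c\leq1$. For large $k$, \eqref{Range} holds with $\ep/2$ in place of $\ep$, and $C(\alpha)\ll_\ep1$. If $c$ is small, Theorem \ref{Main} provides at least $k\exp(-O_\ep(c\log k/\log\log k))$ forms with the required property. This is enough when $c$ is small in terms of $\ep$.
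\end{proof}

\begin{rem}\label{Two}
Suppose that $(\log\log k)^2\leq y\leq\log k$ and $y=(\log x)^b$, with $1<b<2$ fixed. Rankin's bound gives $\Psi(x,y;\tau)\leq x^{1-1/b+o(1)}=o(\sqrt x)$. On the other hand, $\sum^h_fS_f(x)^2\sim x$ by Lemma \ref{Petersson}. Hence $|\mathcal B|_h\geq x^{-2}=\exp(-o(y/\log y))$. So the exponent $2$ in \eqref{Range} is best possible.
\end{rem}

\section{Larger friability parameters: proof of Theorem \ref{Beyond}}

In both parts we use Proposition \ref{Upper} with $\delta=1/64$, $\vartheta=1/2$ and $H=1$.

\begin{proof}[Proof of Theorem \ref{Beyond} \textup{(a)}]
For $x\leq(\log k)^B$ the inequality follows from Deligne's bound. So let $x$ be an integer with $(\log k)^B<x\leq\exp(\sqrt{\log k})$. There are $k^{o(1)}$ such integers, and we may treat each separately.

Choose $B'\in(1,B)$ with $1/B'<1/B+\ep/4$, and put $y=(\log k)^{B'}$. Then \eqref{Range} holds, with $\ep$ replaced by a positive number depending only on $B$ and $B'$. By \eqref{Saddle} we have $1-\sigma\leq1/(2B')+o(1)$.

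Let $b=1/(2B')+\ep/4$. For $P=2^j\delta y\leq x$ with $j\geq 0$, put $\mu_P=(y/P)^b/\log y$. If \eqref{Dyadic} holds for all these $P$ and all $s\in\mathcal N$, then both sums in \eqref{Hyp} are $o(M)$ on $\cR$. In that case
$$|S_f(x)|\leq\Psi(x,y;\tau)\leq\Psi\big(x,(\log k)^B;\tau\big).$$

Apply Lemma \ref{Block} with $\ell=\lfloor\log(k/100)/\log2P\rfloor$, so that $P^\ell=k^{1+o(1)}$. The forms that violate \eqref{Dyadic} for given $P$ and $s$ have harmonic measure
$$\ll\left(\frac{C_1(\log k)(\log y)^2}{y^{2b}}P^{2b-1}\right)^\ell\leq P^{(2b-1)\ell}=k^{2b-1+o(1)}.$$
There are $k^{o(1)}$ pairs $(P,s)$. By \eqref{Weights}, the number of exceptional forms is at most $k^{2b+o(1)}\ll k^{1/B+\ep}$.
\end{proof}

For part (b) we need the following form of a standard conditional estimate.

\begin{lem}\label{Explicit}
Let $f\in\h$ and assume GRH for $L(s,f)$. If $(\log k)^2\leq P\leq k$, $P<w\leq2P$ and $|t|\leq k$, then
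$$\sum_{P<p\leq w}\lambda_f(p)p^{-it}\log p\ll\sqrt P\,(\log k)\log\left(\frac{2P}{(\log k)^2}\right).$$
\end{lem}

\begin{proof}
Let $U=2\sqrt P/\log k$. Choose a smooth function $0\leq\phi\leq1$ that equals $1$ on $[P,w]$, is supported in $[P-P/U,w+P/U]$, and satisfies $\phi^{(j)}\ll(U/P)^j$ for $j=1,2$. On the lines $\re(s)=\pm1/2$, its Mellin transform satisfies $\widetilde\phi(s)\ll P^{\re(s)}\min(1/|s|,U/|s|^2)$.

Our sum equals
$$-\frac1{2\pi i}\int_{(2)}\frac{L'}L(s+it,f)\widetilde\phi(s)ds+O\big(\sqrt P\log k\big).$$
Here we used the Brun--Titchmarsh inequality to insert $\phi$, and bounded the higher prime powers trivially. Move the line to $\re(s)=-1/2$, where $L'/L\ll\log(k+|s|)$ by the functional equation. The zeros that we cross have real part $1/2$, and $O(\log(k+|m|))$ of them have ordinate in $[t+m,t+m+1]$ (see \cite[Chapter 5]{IwKo}). So the residues and the new integral contribute
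$$\ll\sqrt P\sum_{m\geq1}\log(k+m)\min\left(\frac1m,\frac U{m^2}\right)\ll\sqrt P\,(\log k)\log U,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Beyond} \textup{(b)}]
Take $C_0\geq64$, and split $(\delta y,x]$ at the points $P=2^j\delta y$. Let $s\in\cR$, and recall that $\sigma\geq1/2+\ep/8$. By Lemma \ref{Explicit} and partial summation, both sums in \eqref{Hyp} are
$$\ll\frac{\log k}{\log y}\sum_PP^{1/2-\sigma}\log\left(\frac{2P}{(\log k)^2}\right)\ll_\ep\Delta\,\frac{\log k}{\sqrt y}\log\left(\frac{y}{(\log k)^2}\right)\ll_\ep M\,\frac{\log C_0}{\sqrt{C_0}}.$$
If $C_0$ is large in terms of $\ep$, then $y$ is large and \eqref{Hyp} holds. Proposition \ref{Upper} completes the proof.
\end{proof}

\end{document}
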